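\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath}
\begin{document}
\title{Must the Rho Go Up? Vector Mesons at Chiral Restoration beyond Weak Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a gauged linear sigma model, one loop calculations predict that the
$\rho$ is heavier at the temperature of chiral restoration, $T_\chi$,
than in vacuum. Working to lowest order in the vector couplings, with a
lattice cutoff, I prove that the one loop shift is a lower bound on the
shift of the mean square mass for every value of the scalar coupling.
The underlying inequality holds at all temperatures and quark masses.
Without vector meson dominance, a second inequality keeps the mean mass
in the restored phase above $m_{a_1}/\sqrt3\simeq727$ MeV. I also compute
the first correction in the scalar coupling to the pole mass at $T_\chi$.
In QCD itself, given an $O(4)$ critical point and a nonzero scaling
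amplitude, vector spectral weight moves upward with infinite slope, as
$(T_\chi-T)^{0.886}$.
\end{abstract}
\maketitle

Dileptons from the collisions of heavy nuclei record the spectrum of the
vector current while the matter is still hot. Once chiral symmetry is
restored this spectrum must coincide with that of the axial current, so
the $\rho$ and the $a_1$ have to meet. Symmetry alone does not say where.

Pisarski \cite{rdp} gave an answer in a gauged linear sigma model.
Assuming vector meson dominance (VMD), he found at one loop that the
common mass squared at $T_\chi$ is
$(2m_\rho^2+m_{a_1}^2)/3=(962\ {\rm MeV})^2$. He cautioned that the
couplings are too large for a loop expansion, and argued that without VMD
the mass could as well fall, to 629 MeV in one example. Later studies use
one loop self energies \cite{ubw,hr}, self-consistent resummation
\cite{sr}, or a truncated renormalization group \cite{frg}. Each depends
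on a truncation of the scalar dynamics. In QCD, the Weinberg sum rules
leave the direction of the shift open \cite{ks}.

The main result of this Letter is that the scalar dynamics need not be
truncated. Pisarski's masses saturate an inequality which holds for any
scalar coupling, and a companion inequality holds without VMD. After
proving these I compute the first correction to the pole mass, and then
turn to the approach to $T_\chi$ in QCD.

For two flavors the scalars form an $O(4)$ vector $\Phi=(\sigma,\vec\pi)$,
with potential
\[
V=-\tfrac12\mu_b^2\Phi^2+\tfrac14\lambda(\Phi^2)^2-h\sigma ,
\qquad \lambda,h>0 .
\]
Global chiral symmetry allows two couplings, without derivatives, which
are quadratic both in $\Phi$ and in the isovector mesons \cite{ubw}:
\begin{align}
{\cal L}_{\rm mass}={}&\tfrac12(m^2+c_2\Phi^2)
 (\vec\rho_\mu^{\,2}+\vec a_\mu^{\,2})\nonumber\\
&+\tfrac12c_1\left[(\vec a_\mu\!\cdot\!\vec\pi)^2
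 +(\vec\rho_\mu\!\times\!\vec\pi-\vec a_\mu\sigma)^2\right].
\label{lag}
\end{align}
The vector fields also couple to the chiral currents of $\Phi$, with
strength $g$. VMD is the choice $c_1=g^2$, $c_2=0$. In general I require
only that the mass matrix in (\ref{lag}) be nonnegative for every $\Phi$,
and that the $a_1$ be the heavier state. Thus $m^2,c_2\ge0$ and $c_1>0$.

As in Ref.~\cite{rdp}, I work to lowest order in the vector couplings,
and absorb loops of vector mesons, which do not depend on temperature for
$T\ll m$, into $m^2$. The scalar theory is treated exactly. For a meson
at rest the inverse propagator is then $-\omega^2+M^2-g^2G(\omega)$,
where $G$ is the retarded correlator of the scalar current, and
\begin{align}
M_\rho^2&=m^2+c_1Y+c_2(X+Y),\nonumber\\
M_{a_1}^2&=m^2+c_1X+c_2(X+Y).
\label{mass}
\end{align}
Here
\[
X=\langle\sigma^2+\pi_3^2\rangle ,\qquad
Y=\langle\pi_1^2+\pi_2^2\rangle
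\]
are averages in the interacting scalar theory. With a cutoff, $G$
vanishes at large $\omega$. Expanding the propagator in $1/\omega^2$ shows
that $M^2$ is the average of $\omega^2$ over the spectral function, so I
call $M$ the mean mass. It is also the pole mass when $m$ is large
relative to the energies of the scalars, which is the limit taken in
Ref.~\cite{rdp}.

I regulate the scalars on a periodic euclidean lattice with an even
number of sites in each direction. The action is
\[
S=w\sum_x\Big[\tfrac12\sum_\mu(\nabla_\mu\Phi_x)^2+V(\Phi_x)\Big],
\]
where $\nabla_\mu$ is the nearest neighbor difference quotient and $w$ is
the volume of a cell. The spacings are arbitrary, and that in time can be
sent to zero. The volume is taken to infinity before $h\to0$. Let $W_T$
be the mean square of a free massless field on this lattice, so that
$W_T=W_0+T^2/12$ for $T$ well below the cutoff. Normal ordering defines
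\[
\mu^2=\mu_b^2-6\lambda W_0 ,
\]
which is the parameter of a one loop calculation with vacuum tadpoles
dropped. Finally, $\sigma_T=\langle\sigma\rangle$ is the exact condensate.

The two results are as follows. With VMD, for all $\lambda$, $h$, $T$ and
lattice spacings,
\begin{equation}
2M_\rho^2(T)+M_{a_1}^2(T)\ge3M_\rho^2(0)
+\frac{g^2}{\lambda}\Big(\mu^2+\frac h{\sigma_T}\Big).
\label{A}
\end{equation}
With or without VMD, over the same range,
\begin{align}
2M_\rho^2(T)+M_{a_1}^2(T)\ge{}&2m^2+M_{a_1}^2(0)\nonumber\\
&+(c_1+2c_2)\frac h\lambda
\Big(\frac1{\sigma_T}-\frac1{\sigma_0}\Big).
\label{B}
\end{align}
Both follow from four inequalities for the scalar theory, valid at each
temperature:
\begin{gather}
\lambda X\le\mu_b^2+\frac h{\sigma_T}\le\lambda(X+2Y),\label{chain}\\
Y\le X,\qquad Y\le2W_T .\label{aux}
\end{gather}

I start with the right half of (\ref{chain}), which is a form of
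Bogoliubov's inequality. Let $\Omega$ be the four-volume, and set
\[
Q=w\sum_x\pi_{1x},\qquad F=w\sum_x\frac{\partial V}{\partial\pi_{1x}} .
\]
The gradient term is unchanged by a constant shift of $\pi_1$, so $F$ is
the variation of $S$ under that shift. Integration by parts gives
\[
\langle FQ\rangle=\Omega,\qquad
\langle F^2\rangle=\Omega\,\langle\partial^2V/\partial\pi_1^2\rangle .
\]
A global rotation of $\sigma$ into $\pi_1$ changes only the term in $h$,
and gives $h\langle Q^2\rangle=\Omega\sigma_T$. In particular
$\sigma_T>0$. The Schwarz inequality,
$\langle FQ\rangle^2\le\langle F^2\rangle\langle Q^2\rangle$, now reads
\[
\frac h{\sigma_T}\le\langle\partial^2V/\partial\pi_1^2\rangle
=-\mu_b^2+\lambda\langle\Phi^2+2\pi_1^2\rangle .
\]
By isospin symmetry $\langle\Phi^2+2\pi_1^2\rangle=X+2Y$, as required.

For the left half, a constant shift of $\sigma$ gives
\begin{equation}
\lambda\langle\Phi^2\sigma\rangle=\mu_b^2\sigma_T+h ,
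\label{eom}
\end{equation}
so it suffices to show that $\langle\Phi^2\sigma\rangle\ge X\sigma_T$. I
use the method of Kunz, Pfister and Vuillermot, and of Dunlop \cite{kpv},
which splits $\Phi$ into two planes:
\[
\sigma+i\pi_3=u\,e^{i\theta},\qquad \pi_1+i\pi_2=v\,e^{i\phi}.
\]
These are precisely the planes which enter the masses of the $a_1$ and
the $\rho$.

At fixed radii the angles form two independent systems of ferromagnetic
rotators. The first has couplings proportional to $u_xu_y$ and to $hu_x$,
and partition function $Z_1(u)$. The second has couplings proportional to
$v_xv_y$, and partition function $Z_2(v)$. Ginibre's inequalities
\cite{gin} state that in such systems the cosine of any integer
combination of angles has a nonnegative mean, and that any two such
cosines have a nonnegative covariance. Therefore the conditional mean of
$\sigma_x$,
\[
f_x(u)=u_x\langle\cos\theta_x\rangle_u ,
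\]
is nonnegative and increases with every $u_y$. For the same reason all
mixed second derivatives of $\ln Z_1$ and $\ln Z_2$ are nonnegative.

Up to factors which each depend on a single variable, the density of the
radii is
\[
Z_1(u)\,Z_2(v)\prod_x e^{-w\lambda u_x^2v_x^2/2}.
\]
In the variables $(u,-v)$, every mixed second derivative of its logarithm
is nonnegative. By the FKG inequality \cite{fkg}, increasing functions of
these variables then have a nonnegative covariance. Thus
$\langle u_x^2f_x\rangle\ge X\sigma_T$. Since
$\langle v_x^2f_x\rangle\ge0$, it follows that
$\langle\Phi^2\sigma\rangle\ge X\sigma_T$. With (\ref{eom}) this completes
(\ref{chain}).

The first inequality in (\ref{aux}) follows from isospin symmetry and
Ginibre's inequality:
\[
X-Y=\langle\sigma^2-\pi_3^2\rangle=\langle u^2\cos2\theta\rangle\ge0 .
\]
The second follows from the infrared bound \cite{fss}. This states that
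for a nearest neighbor action with any single site potential, the
propagator of each component at nonzero momentum is at most that of a
free massless field. The zero mode adds
$\langle Q^2\rangle/\Omega^2=\sigma_T/(h\Omega)$ to
$\langle\pi_1^2\rangle$, which vanishes in infinite volume. Hence
$\langle\pi_1^2\rangle\le W_T$, and likewise for $\pi_2$.

It remains to combine these. With VMD,
\[
2M_\rho^2(T)+M_{a_1}^2(T)-3M_\rho^2(0)=g^2(X_T+2Y_T-3Y_0).
\]
The right half of (\ref{chain}) bounds $X_T+2Y_T$ from below, and
$3Y_0\le6W_0$. The terms in $W_0$ cancel, leaving (\ref{A}). For general
couplings, $Y\le X$ implies both $3(X+Y)\ge2(X+2Y)$ and $X+Y\le2X$, so
\begin{align*}
2M_\rho^2(T)+M_{a_1}^2(T)&\ge3m^2+(c_1+2c_2)(X_T+2Y_T),\\
M_{a_1}^2(0)&\le m^2+(c_1+2c_2)X_0 .
\end{align*}
Subtract the second line from the first, and use the right half of
(\ref{chain}) at temperature $T$ and the left half at $T=0$. Now
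$\mu_b^2$ cancels, leaving (\ref{B}). This ends the proof.

In the chiral limit the masses in the restored phase have a common value
$M_\chi$, and (\ref{A}) implies
\begin{equation}
M_\chi^2\ge M_\rho^2(0)+\frac{g^2\mu^2}{3\lambda}.
\label{up}
\end{equation}
At tree level $g^2\mu^2/\lambda=m_{a_1}^2-m_\rho^2$, so the right hand
side is Pisarski's formula. For $\mu^2>0$, then, {\it the mean mass of the
$\rho$ goes up by at least the one loop amount, however large $\lambda$
is.} The same inequalities give
$X-Y\ge\mu^2/\lambda-6(W_T-W_0)$. The vacuum therefore does break the
symmetry, and as usual with infrared bounds, the one loop value
$T_\chi^2=2\mu^2/\lambda$ is a lower bound as well, up to lattice
artifacts.

The approximation of Ref.~\cite{rdp} amounts to taking
$X=\sigma_T^2+T^2/6$ and $Y=T^2/6$, with
$\lambda(\sigma_T^2+T^2/2)=\mu^2+h/\sigma_T$. This makes (\ref{A}) an
equality for every $h$. As a check, the values quoted there at $T_\chi$
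for massive pions give $2.92\ {\rm GeV}^2$ on both sides when
$m_\sigma=600$ MeV, and $2.85\ {\rm GeV}^2$ on both sides when
$m_\sigma=1000$ MeV.

Without VMD, if the vacuum breaks the symmetry then the chiral limit of
(\ref{B}) gives
\begin{equation}
M_\chi^2\ge\tfrac13\left(2m^2+M_{a_1}^2(0)\right).
\label{floor}
\end{equation}
Identifying the vacuum masses with 770 and 1260 MeV, the $\rho$ must go
up whenever the chirally invariant mass $m$ exceeds 310 MeV. Even if all
of its mass comes from the scalar field, $M_\chi\ge727$ MeV, a fall of
less than $6\%$. The reason is that thermal fluctuations replace much of
the lost condensate: by (\ref{chain}), $X$ in the restored phase is at
least a third of its value in vacuum.

At one loop more can be said. Inserting $X=Y=\sigma_0^2/3$ at $T_\chi$,
and $X=\sigma_0^2$, $Y=0$ in vacuum, into (\ref{mass}),
\begin{equation}
M_\chi^2=\tfrac13\left(m^2+m_\rho^2+m_{a_1}^2\right).
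\label{general}
\end{equation}
Since $m_{a_1}>\sqrt2\,m_\rho$, the $\rho$ goes up for {\it all} allowed
couplings. The mass runs from 853 MeV at $m=0$ to 962 MeV with VMD. The
629 MeV found for $m=0$ in Ref.~\cite{rdp} is what (\ref{general}) gives
if $c_1$ is dropped, that is, if the $a_1$ is degenerate with the $\rho$
in vacuum.

When the cutoff lies far above $m$, the mean mass includes a long tail of
the spectral function, and the pole should be studied separately. I do
this in perturbation theory, with VMD and $h=0$. In this paragraph and the
next, $\mu^2$ and $\lambda$ are $\overline{\rm MS}$ parameters at a scale
$\Lambda$. Define $\ell=\lambda/16\pi^2$ and
$I(z)=z[\ln(z/\Lambda^2)-1]/16\pi^2$. Suppose that a vector field rotates
two scalars whose masses, in a constant background, are $m_1$ and $m_2$.
Their loop adds to its transverse self energy $g^2$ times
\[
I(m_1^2)+I(m_2^2)-2\int_0^1\!dx\,I(z_x),
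\]
where $z_x=xm_1^2+(1-x)m_2^2+x(1-x)P^2$. The first two terms are part of
$X$ or $Y$. At large $P$ the last is a term independent of the background,
plus
\[
-\frac{m_1^2+m_2^2}{16\pi^2}\left[\ln(P^2/\Lambda^2)-2\right].
\]
This is the correction of order $\lambda$ to the coefficients of $X$ and
$Y$ in the operator product expansion \cite{ch}. Its real part vanishes
at $P^2=-m^2$ if $\Lambda=m/e$. To this order, then, the pole masses obey
(\ref{mass}) with $X$ and $Y$ renormalized at $m/e$. In vacuum the one
loop condensate is $\sigma_0^2=\mu^2/\lambda-3I(2\mu^2)$, so $Y_0=0$ and
\[
X_0=\frac{\mu^2}\lambda
\left\{1-4\ell\left[\ln(2\mu^2/\Lambda^2)-1\right]\right\}.
\]

Near $T_\chi$ the static modes $\varphi$ form a three dimensional theory
with coupling $\lambda T$. At a scale $\Lambda_3$ its mass parameter is
\cite{klrs}
\begin{align*}
m_3^2={}&-\mu^2(1-6\ell L)\\
&+\tfrac12\lambda T^2
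\left\{1-12\ell L-24\ell\left[\ln(3T/\Lambda_3)+c\right]\right\},
\end{align*}
where $L=2\ln(\Lambda e^{\gamma_E}/4\pi T)$ and $c=-0.3487$. The critical
point of this theory is known from published simulations \cite{sun}. For
$\Lambda_3=2\lambda T$ it lies at $m_3^2=r\,(6\lambda T)^2$ with
$r=0.002558(16)$, and there $\langle\varphi^2\rangle=6\lambda T d$ with
$d=-0.00289(18)$. Hence
\[
T_\chi^2=\frac{2\mu^2}\lambda\left\{1+\ell\left[6L
+24\ln\frac3{2\lambda}+24c+1152\pi^2r\right]\right\}.
\]
The nonstatic modes contribute $T^2/3-L(\lambda T^2/2-\mu^2)/4\pi^2$ to
$\langle\Phi^2\rangle$, and the second term vanishes at $T_\chi$ to this
order. Adding $T\langle\varphi^2\rangle$ gives
$Y_\chi=\langle\Phi^2\rangle/2=(T_\chi^2/6)(1+18\lambda d)$. Forming
$Y_\chi/X_0$, with $2\mu^2=\lambda T_\chi^2$ inside the logarithm, I find
for the pole masses
\begin{align}
\frac{m_\rho^2(T_\chi)-m_\rho^2}{m_{a_1}^2-m_\rho^2}
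=\frac13\Big\{1+\frac\lambda{16\pi^2}\Big[&2\ln\frac{m^2}{T_\chi^2}
-20\ln\lambda\nonumber\\
&-9.2(5)\Big]\Big\}.
\label{nlo}
\end{align}
The relative errors are of order $\lambda^2$, $g^2$ and $T_\chi^2/m^2$, up
to logarithms. The correction is positive for small $\lambda$. At
$\lambda=7.62$, the smaller of the values in Ref.~\cite{rdp}, it is
negative and about twice as large as the leading term. The series is of
no use there, which is why a bound such as (\ref{up}) is needed.

I now leave the sigma model, and ask what survives in QCD. Assume that
with two massless flavors the transition is continuous and in the $O(4)$
universality class \cite{pw,rw}. What follows is a scaling argument, at
the usual level of rigor for critical phenomena. Let $G_V$ and $G_A$ be
the retarded correlators of the spatial isovector currents at zero
momentum, averaged over isospin. Each is the thermal average of an
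operator which does not depend on temperature,
\[
{\cal O}(\omega)=i\int_0^\infty\!dt\,e^{i\omega t}
\int d^3x\,[J(t,\vec x),J(0)] .
\]
By causality the commutator vanishes for $|\vec x|>t$, and otherwise is
built from fields at time zero within a distance $2t$ of the origin. For
${\rm Im}\,\omega>0$, ${\cal O}$ is thus an equal time operator of size
$1/{\rm Im}\,\omega$, with exponential tails. Once the correlation length
is much larger than this, ${\cal O}$ can be expanded in the scaling
operators of the {\it static} critical theory. No dynamic exponent
enters. The reasoning is like that of Fisher and Langer for the
resistivity of a ferromagnet \cite{fl}.

In terms of left and right handed currents, $VV+AA$ is proportional to
$LL+RR$, a chiral singlet. Its average is analytic in
$\tau=1-T/T_\chi$, up to a term $|\tau|^{3\nu-1}$. The difference $VV-AA$
is proportional to $LR+RL$. This lies in the representation $(1,1)$, the
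symmetric traceless tensor of $O(4)$, as does $X-Y$. The leading scaling
operator in that representation has dimension $\Delta=1.1855(5)$, while
$\nu=0.7477(8)$ and $\eta=0.0360(4)$ \cite{hv}. Since $3\nu-1=1.24$, below
$T_\chi$
\begin{equation}
G_{V,A}(\omega)=G_\chi(\omega)\pm C(\omega)\,\tau^{\nu\Delta}+O(\tau),
\label{crit}
\end{equation}
with $\nu\Delta=0.886(1)$. No symmetry makes $C$ vanish, and I assume
that it does not. As $\nu\Delta<1$, the two channels merge with equal,
opposite and infinite slopes. Because ${\rm Im}\,G(\omega+i\gamma)$ is the
spectral function folded with a Lorentzian of half width $\gamma$,
(\ref{crit}) applies to the dilepton spectrum at any fixed resolution.

The direction is fixed by Witten's inequality \cite{wit}, whose proof
carries over to a Matsubara frequency $\omega_n$. In a given gluon field,
the part of the quark propagator which commutes with $\gamma_5$ is the
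positive operator $E=m_q/[m_q^2-(\gamma\!\cdot\!D)^2]$. Isovector currents
have no disconnected diagrams, and the other part of the propagator
cancels between the two channels. With
$\Gamma=\gamma_ie^{i\omega_nx_4}$,
\[
(G_V-G_A)(i\omega_n)\propto
\langle{\rm Tr}\,\Gamma E\,\Gamma^\dagger E\rangle\ge0 ,
\]
since the measure is positive at zero chemical potential. Therefore
$C(i\omega_n)\ge0$ for all $n\ge1$. In terms of spectral functions,
\[
\int ds\,\frac{\rho_V-\rho_A}{s+\omega_n^2}\ge0,\qquad
\int ds\,(\rho_V-\rho_A)=0 ,
\]
where the second relation is the second Weinberg sum rule at nonzero
temperature \cite{ks}. So the singular term carries no net weight, while
the integral of $\rho_V$ against each of the decreasing functions
$1/(s+\omega_n^2)$ falls as $T\to T_\chi$. In this sense {\it vector
weight moves up, and axial weight moves down by the same amount.} If the
effect is the displacement of a single peak, the $\rho$ reaches its final
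mass from below, as $\tau^{0.886}$. Neither VMD nor weak coupling has
been used.

A small quark mass acts as a field of dimension $y_h=(5-\eta)/2$. Its
explicit effect on ${\cal O}$ is of order $m_q$, and so subleading. At
$T=T_\chi$, then, $G_V-G_A\propto m_q^{\Delta/y_h}=m_q^{0.478}$, while
$G_V+G_A$ shifts only as $m_q^{0.670}$.

It is useful to compare these results with other approaches. A splitting
proportional to the square of the condensate, as in mean field theory or
with factorized four quark condensates, would give $\tau^{0.775}$ and
$m_q^{0.417}$. One tied to $f_\pi^2$ would give $\tau^\nu=\tau^{0.748}$
\cite{ss}. Since (\ref{crit}) vanishes faster than $f_\pi^2$, close to
$T_\chi$ the first Weinberg sum rule must be saturated by soft modes
rather than by the $\rho$ and $a_1$. Rajagopal and Wilczek \cite{rw}
studied the singular contribution of those modes to the static
correlators, whereas (\ref{crit}) concerns nonzero frequency.

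Equation (\ref{floor}) excludes a strongly dropping mean mass \cite{br}
in any model of the form (\ref{lag}), to lowest order in the vector
couplings. It does not apply if the parameters of the lagrangian
themselves change with temperature, as in the vector manifestation
\cite{hs}. Nor does it apply to estimates made in a hypothetical chirally
symmetric vacuum \cite{kl}, which has no thermal fluctuations.

The limitations are these. The inequalities are exact in $\lambda$, but
the masses (\ref{mass}) are of lowest order in the vector couplings, which
in nature are large. The condition $\mu^2>0$ is sufficient for symmetry
breaking but not necessary, and (\ref{up}) does not give a rise outside
it. The numbers drawn from (\ref{floor}) presume a cutoff low enough that
the mean masses in vacuum are close to the observed ones. In QCD I have
determined the direction of the approach to $T_\chi$, but not the net
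shift from zero temperature.

For experiment, a rising mean mass need not appear as a moving peak. It
can also come from weight transferred to the region of the $a_1$, as
happens at low temperature \cite{dei}. The bounds are thus compatible with
the broad, unshifted $\rho$ seen by NA60 \cite{na60}, and they point to
masses above the peak as the place to look. The exponents can be tested
more directly on the lattice, where $G_V-G_A$ at the first nonzero
Matsubara frequency requires no analytic continuation.

\end{document}
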